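\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem*{equid}{Theorem}
\newtheorem{letthm}{Theorem}
\renewcommand*{\theletthm}{\Alph{letthm}}
\newtheorem{letcor}[letthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Ret}{\mathcal{N}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

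\title{Equidistribution of preimages for arbitrary finite endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero the iterated preimages of every point equidistribute, in the Zariski topology, under every finite endomorphism of a normal variety and every flat finite endomorphism of an arbitrary variety. No polarization, condition on dynamical degrees, or averaging in time is needed. We deduce an equidistribution theorem on Berkovich spaces for arbitrary maps of good reduction. The main step is a Skolem--Mahler--Lech theorem for fibers, valid for ramified maps in any dimension: the set of $n$ for which $f^{-n}(x)$ lies in a given subvariety is a finite union of arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

Under a noninvertible endomorphism of complex projective space, the iterated preimages of a point spread out toward a canonical measure, unless the point is trapped in a totally invariant subvariety \cite{BD,DS}. Gignac \cite{Gig} found a purely algebraic form of this theorem. Regard a variety $X$ as a scheme, and say that Borel measures $\mu_n$ on $X$ converge \emph{weakly} to $\mu$ if $\mu_n(W)\to\mu(W)$ for every Zariski closed set $W$. If $f\colon X\to X$ is finite and flat of degree $e$, then $e^{-n}f^{n*}\delta_x$ is the probability measure carried by $f^{-n}(x)$, with points counted according to multiplicity. A set $V$ is \emph{totally invariant} if $f^{-1}(V)=V$.

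\begin{equid}[Gignac]
Let $f$ be a flat polarized endomorphism of a projective variety $X$, of degree $e\geq2$ not divisible by the characteristic. If the smallest totally invariant closed set containing $x\in X$ is irreducible, with generic point $y$, then $e^{-n}f^{n*}\delta_x\to\delta_y$ weakly.
\end{equid}

From this he derived a higher dimensional version, for maps of good reduction, of the nonarchimedean equidistribution theorem of Favre and Rivera-Letelier \cite{FRL}.

The polarization is used to show that a subvariety can carry only a small part of a fiber of $f^n$. Xie \cite{Xie23} later treated all flat finite endomorphisms. For a point with dense backward orbit he proved that the \emph{averages} of the measures $e^{-n}f^{n*}\delta_x$ over long intervals of time converge. He obtained convergence of the measures themselves when $f$ is separable and its topological degree exceeds its other dynamical degrees, which is also the hypothesis of the complex analytic theorem of \cite{DNT}.

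There is a good reason why some such hypothesis has always appeared. When $e=1$, convergence without averaging is the dynamical Mordell--Lang theorem for automorphisms \cite{Bel,BGT10}. That theorem contains the Skolem--Mahler--Lech theorem, is false in positive characteristic, and is proved by $p$-adic interpolation. Interpolation breaks down when an orbit meets the critical locus modulo $p$, and for this reason the dynamical Mordell--Lang conjecture remains open for ramified maps. A general endomorphism mixes both behaviors, so that neither counting nor interpolation applies to it. Our main result is that equidistribution holds nonetheless.

\begin{letthm}\label{thmA}
Let $X$ be an irreducible variety over an algebraically closed field of characteristic zero, and let $f\colon X\to X$ be a finite surjective morphism of degree $e\geq1$. Suppose that $f$ is flat or that $X$ is normal. Let $x\in X$ be any point, and let $V$ be the smallest totally invariant closed set containing $x$. Then the generic points $y_0,\ldots,y_{s-1}$ of $V$ can be ordered so that, for each $i$,
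\[
e^{-(i+sn)}f^{(i+sn)*}\delta_x\longrightarrow\delta_{y_i}\qquad\text{weakly as }n\to\infty .
\]
In particular, if $x$ lies in no proper totally invariant closed set, then the proportion of $f^{-n}(x)$ lying on any given proper subvariety tends to $0$.
\end{letthm}

The variety need not be projective, and $x$ need not be closed. Multiplicities for nonflat maps of normal varieties are recalled in \S6. Unlike in the polarized case, there may be no maximal proper totally invariant closed set. For instance, let $h$ be a H\'enon automorphism of $\mathbb{A}^2$, let $c$ be a polynomial, and let $f(u,z)=(h(u),z^2+c(u))$. The lines over the periodic cycles of $h$ form a Zariski dense family of totally invariant sets.

Theorem \ref{thmA} lifts to Berkovich spaces, where it removes the polarization from the equidistribution theorem for maps of good reduction.

\begin{letthm}\label{thmB}
Let $K$ be an algebraically closed complete nonarchimedean field, possibly trivially valued, with residue field $k$. Let $f$ be an endomorphism of degree $e$ of an irreducible projective variety $X$ over $K$, having good reduction $\tilde f$. Let $\mathbf{x}\in X^\an$ be a point whose reduction lies in no proper closed set totally invariant for $\tilde f$. Assume either that $\mathrm{char}(k)=0$, or that the reduction of $\mathbf{x}$ is preperiodic. Then $e^{-n}f^{n*}\delta_{\mathbf{x}}$ converges weakly to the Dirac mass at the Gauss point.
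\end{letthm}

The second alternative covers all classical points when $K=\C_p$, with no separability assumption.

Behind these results is a backward form of the dynamical Mordell--Lang conjecture, in which the point $f^n(x)$ is replaced by the fiber $f^{-n}(x)$. We call a subset of $\N$ \emph{eventually periodic} if it is the union of a finite set and finitely many arithmetic progressions.

\begin{letthm}\label{thmC}
Let $f$ be any finite surjective endomorphism of an irreducible variety $X$ over an algebraically closed field of characteristic zero. For every point $x\in X$ and every closed set $W\subseteq X$, the set
\[
\{n\in\N: f^{-n}(x)\subseteq W\}
\]
is eventually periodic.
\end{letthm}

Xie \cite{Xie18} asked for the same conclusion along a single backward orbit, and proved it for lifts of Frobenius. Theorem \ref{thmC} reduces his question to a Galois theoretic one. Suppose $X$, $f$, and the closed point $x$ are defined over a subfield $F$. Following Jones and Levy \cite{JL}, say that $x$ is \emph{eventually stable} if the number of $\Gal(\ol F/F)$-orbits in $f^{-n}(x)$ is bounded.

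\begin{letcor}\label{corD}
Let $f$ be as in Theorem \ref{thmC}, and let $x$ be eventually stable. Then for every sequence $(x_n)$ with $x_0=x$ and $f(x_{n+1})=x_n$, and every closed set $W$, the set $\{n:x_n\in W\}$ is eventually periodic.
\end{letcor}

We should say what is not proved here. Our method gives no rate of convergence. It does not address the forward dynamical Mordell--Lang conjecture, nor Gignac's conjecture \cite{Gig} for maps of bad reduction.

The idea of the proof is the following. If equidistribution fails, we find a wandering subvariety $W$ which is \emph{saturated}, meaning that it is a union of fibers of every iterate $f^n$, and such that $x\in f^n(W)$ infinitely often. Saturation lets us replace $x$ by a forward iterate, and hence assume that $x$ is fixed modulo a prime $p$. The complete local ring $R$ at this fixed point contains a largest subring $A$ on which $f^*$ is invertible. Interpolation works on $A$, however ramified $f$ may be. The heart of the article is to show that $W$ is visible in $A$, that is, that some nonzero element of $A$ vanishes on $W$. This uses $p$-adic limits of trace operators, and a comparison of the rate at which $f$ contracts the remaining directions with the rate at which $f^n$ ramifies along $W$.

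Several ingredients are borrowed. The study of atoms of limit measures comes from \cite{Gig,Gig2,Xie23}. The interpolation is the method of Skolem, in the form given to it in \cite{Bel,BGT10,Poo}. The ring $A$ is a formal analogue of the attractor of an affinoid self-map constructed by Xie \cite{Xie25}.

In \S2 we collect the topological properties of saturated sets. In \S3 we construct the ring $A$, and in \S4 we prove that saturated sets are visible in it. Theorem \ref{thmC} and Corollary \ref{corD} are proved in \S5, Theorem \ref{thmA} in \S6, and Theorem \ref{thmB} in \S7.

\section{Saturated sets}

Throughout this section $S$ is a Noetherian scheme and $f\colon S\to S$ is a finite, surjective, \emph{open} morphism. Openness holds if $f$ is flat. By the going-down theorem it also holds if $S$ is integral and normal. We call a closed set \emph{totally periodic} if it is totally invariant for some iterate of $f$.

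\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[$1.$] One has $f^{-1}(\ol\Sigma)=\ol{f^{-1}(\Sigma)}$ for every subset $\Sigma\subseteq S$. If $Z$ is closed, the generic points of $f^{-1}(Z)$ are the preimages of the generic points of $Z$.
\item[$2.$] If $Z$ is closed and $f^{-s}(Z)\subseteq Z$ for some $s\geq1$, then $f^{-s}(Z)=Z$.
\item[$3.$] Intersections, preimages, and irreducible components of totally periodic sets are totally periodic. In particular, each point lies in a smallest totally periodic set, and this set is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first statement holds for any continuous open map. The second follows from it, because the fibers of $f$ are discrete.

(2) The decreasing chain $f^{-sm}(Z)$ stabilizes. Apply the surjective map $f^{sm}$ to the equality $f^{-s(m+1)}(Z)=f^{-sm}(Z)$.

(3) Preimages are clear, and any intersection of closed sets is a finite intersection. Suppose $f^{-s}(Z)=Z$, and let $G$ be the finite set of generic points of $Z$. By (1) we have $f^{-s}(G)=G$, so $f^s$ permutes $G$. Each point of $G$ is therefore totally invariant for an iterate, and by (1) so is its closure.
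\end{proof}

\begin{Def}
For a closed set $W\subseteq S$ we write $W_n:=f^n(W)$. We say $W$ is \emph{saturated} if $f^{-n}(W_n)=W$ for all $n\geq0$, or equivalently if $f^{-1}(W_{n+1})=W_n$ for all $n\geq0$. In this case we define, for $x\in S$,
\[
\Ret_f(x,W):=\{n\in\N:x\in W_n\}=\{n\in\N:f^{-n}(x)\subseteq W\}.
\]
\end{Def}

\begin{lem}\label{lem:sat}
Let $W$ be saturated and let $x\in S$.
\begin{enumerate}
\item[$1.$] For all $n,j\geq0$, one has $x\in W_n$ if and only if $f^j(x)\in W_{n+j}$.
\item[$2.$] Each $W_c$ is saturated for each $f^s$, and $c+sm\in\Ret_f(x,W)$ if and only if $m\in\Ret_{f^s}(x,W_c)$.
\item[$3.$] Let $f'\colon S'\to S'$ be a second map as above, and let $\iota\colon S'\to S$ be a morphism with $\iota\circ f'=f\circ\iota$. Then $\iota^{-1}(W)$ is saturated, and $\Ret_{f'}(x',\iota^{-1}(W))=\Ret_f(\iota(x'),W)$ for all $x'\in S'$.
\item[$4.$] For $n$ large, every irreducible component of $W_n$ is saturated.
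\end{enumerate}
\end{lem}
\begin{proof}
Statements (1) and (2) are immediate. For (3), note that $\iota^{-1}(W)=f'^{-n}(\iota^{-1}(W_n))$, so that $f'^n(\iota^{-1}(W))=\iota^{-1}(W_n)$ by surjectivity. For (4), let $G_n$ be the set of generic points of $W_n$. Then $f^{-1}(G_{n+1})=G_n$. Hence $\#G_n$ is nonincreasing, and for large $n$ each point of $G_{n+1}$ has a single preimage. We conclude by Lemma \ref{lem:basic}(1).
\end{proof}

By (1) and (2), in proving that the sets $\Ret_f(x,W)$ are eventually periodic we may replace $x$ by a forward iterate and $f$ by a power. The next lemma shows that nothing is lost by considering only saturated sets.

\begin{lem}\label{lem:core}
For every closed set $W$ there is a saturated closed set $W^*\subseteq W$ such that, for all large $n$ and all $x\in S$, one has $f^{-n}(x)\subseteq W$ if and only if $n\in\Ret_f(x,W^*)$.
\end{lem}
\begin{proof}
Let $W^{(n)}:=S\smallsetminus f^{-n}(f^n(S\smallsetminus W))$ be the union of the fibers of $f^n$ contained in $W$. These sets are closed because $f$ is open, and they decrease. They therefore equal a fixed set $W^*$ for all large $n$, and this set has the required properties.
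\end{proof}

We will use the following weak form of the dynamical Mordell--Lang conjecture, due independently to Gignac \cite{Gig2}, Petsche \cite{Pet}, and Bell--Ghioca--Tucker \cite{BGT15}.

\begin{thm}\label{thm:weak}
Let $g$ be a continuous self-map of a Noetherian topological space, let $y$ be a point, and let $C$ be a closed set. If $\{j:g^j(y)\in C\}$ does not have density zero, then it contains an infinite arithmetic progression.
\end{thm}

\begin{lem}\label{lem:density}
Let $W$ be irreducible and saturated. Suppose that $x$ lies in no proper totally periodic set, and that $\Ret_f(x,W)\neq\varnothing$. Then for every proper closed set $C\subsetneq S$, the set $\{j:W_j\subseteq C\}$ has density zero.
\end{lem}
\begin{proof}
Suppose not. Applying Theorem \ref{thm:weak} to the generic point of $W$, we find $c\geq0$ and $s\geq1$ with $W_{c+sl}\subseteq C$ for all $l\geq0$. Let $Z_m$ be the closure of $\bigcup_{l\geq m}W_{c+sl}$. By Lemma \ref{lem:basic}(1) we have $f^{-s}(Z_{m+1})=Z_m$. The $Z_m$ decrease, so they stabilize at a totally periodic set $Z\subseteq C$. Now $x\in W_n$ for some $n$, so $f^j(x)\in W_{n+j}\subseteq Z$ for a suitable $j$. Thus $x$ lies in the proper totally periodic set $f^{-j}(Z)$, a contradiction.
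\end{proof}

\section{Endomorphisms of complete local rings}

We now fix a prime $p$ and describe the local setting in which most of the work takes place.

\begin{Def}
A \emph{tame local system} is a pair $(R,\phi)$ of the following kind. The ring $R$ is a complete Noetherian normal local domain containing $\Z_p$, with maximal ideal $\m\ni p$ and finite residue field. The map $\phi\colon R\to R$ is an injective, finite, local endomorphism of $\Z_p$-algebras. Finally, if $F:=\Frac R$, the Galois closure of the extension $F/\phi(F)$ has degree prime to $p$.
\end{Def}

The induced self-map $f$ of $\Spec R$ satisfies the hypotheses of \S2. The Galois group of a tower of extensions embeds in the wreath product of the groups of its steps, so $(R,\phi^s)$ is again tame for every $s\geq1$. Note also that $R$ is compact in its $\m$-adic topology, and that its ideals are closed.

Each ring $R/\m^N$ is finite, so the endomorphism of $R/\m^N$ induced by $\phi^{n!}$ is idempotent and independent of $n$ for large $n$. Therefore
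\[
E:=\lim_{n\to\infty}\phi^{n!}
\]
is an idempotent local endomorphism of $R$ commuting with $\phi$. It does not change when $\phi$ is replaced by a power.

\begin{Def}
The \emph{invertible part} of $R$ is the subring $A:=E(R)$. We write $I:=\ker E$.
\end{Def}

Thus $R=A\oplus I$. The ring $A\cong R/I$ is a complete Noetherian local domain containing $\Z_p$, and its maximal ideal $\m_A$ satisfies $\m=\m_A\oplus I$.

\begin{lem}\label{lem:A}\leavevmode
\begin{enumerate}
\item[$1.$] The map $\phi$ restricts to an automorphism of $A$, and $\phi^{-1}(I)=I$.
\item[$2.$] If $g_n\in\phi^n(R)$ for each $n$, then every limit point of $(g_n)$ lies in $A$.
\item[$3.$] After replacing $\phi$ by a power, one has $\phi^n(I)\subseteq\m_AR+I^{2^n}$ for all $n\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On each finite ring $A/(A\cap\m^N)$ some power of $\phi$ is the identity. Hence $\phi|_A$ is bijective. The second claim then follows from $E\phi=\phi E$.

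(2) For fixed $N$ and large $n$, the maps $\phi^n$ and $E$ have the same image modulo $\m^N$. Hence $g_n-E(g_n)\to0$.

(3) We may assume that $\phi\equiv E$ modulo $\m^2$. Then $\phi(I)\subseteq\m^2\subseteq\m_AR+I^2$. Since $\phi(\m_A)=\m_A$, the claim follows by induction.
\end{proof}

By an \emph{integral point} of $\Spec R$ we mean the kernel of a local $\Z_p$-algebra homomorphism $\rho\colon R\to\oo$, where $\oo$ is the ring of integers of a finite extension of $\Q_p$. The next proposition is where interpolation enters.

\begin{prop}\label{prop:SML}
Let $x=\ker\rho$ be an integral point, and let $W=V(P)$ be saturated, with $P$ prime. If $P\cap A\neq0$ and $\Ret_f(x,W)$ is infinite, then $x$ lies in a proper totally periodic subset of $\Spec R$.
\end{prop}
\begin{proof}
Let $\alpha:=(\phi|_A)^{-1}$. Choose $L\geq1$ with $\rho(\m_A^L)\subseteq p^2\oo$, and then $s\geq1$ with $\alpha^s\equiv\mathrm{id}$ modulo $\m_A^{L+1}$. Put $\Delta:=\alpha^s-\mathrm{id}$. The identity $\Delta(bc)=\Delta(b)\alpha^s(c)+b\Delta(c)$ shows that $\Delta(\m_A^j)\subseteq\m_A^{j+L}$ for all $j\geq0$. Hence $\rho(\Delta^jb)\in p^{2j}\oo$ for every $b\in A$, and for all $n\in\Z$ we have
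\[
\rho(\alpha^{sn}b)=\sum_{j\geq0}\binom{n}{j}\rho(\Delta^jb).
\]
As $\mathrm{ord}_p(j!)\leq j$, the right hand side is a power series in $n$ which converges on the closed unit disk. By Strassman's theorem it either has finitely many zeros in $\Z$ or vanishes identically.

Now let $a\in P\cap A$ be nonzero. The ideal of $W_n$ is $(\phi^n)^{-1}(P)$, which contains $\alpha^n(a)$. So $\rho(\alpha^na)=0$ for every $n\in\Ret_f(x,W)$. Infinitely many such $n$ lie in one class $c$ modulo $s$. It follows that $\rho(\alpha^{c+sn}a)=0$ for all $n\in\Z$. Let $\mathfrak a\neq0$ be the ideal of $R$ generated by the elements $\alpha^{c+sn}(a)$, $n\in\Z$. Then $x\in V(\mathfrak a)$. Since $\phi^s$ permutes these generators, $f^{-s}(V(\mathfrak a))=V(\mathfrak a)$.
\end{proof}

\section{Detecting saturated sets in the invertible part}

The purpose of this section is to verify the hypothesis $P\cap A\neq0$ of Proposition \ref{prop:SML}.

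\begin{thm}\label{thm:visible}
Let $(R,\phi)$ be a tame local system, and let $P\neq0$ be a prime ideal such that $W=V(P)$ is saturated. Suppose that for every proper closed set $C\subsetneq\Spec R$ the set $\{j:W_j\subseteq C\}$ has density zero. Then $P\cap A\neq0$.
\end{thm}

The density hypothesis is needed. If $p$ is odd, $R=\Z_p[[z]]$, and $\phi(z)=z^2$, then $A=\Z_p$, and the saturated prime $(z)$ meets $A$ trivially.

The proof uses the following uniform form of Chevalley's theorem, due to Huneke, Katz, and Validashti \cite[\S2]{HKV}. It applies in particular to excellent normal local domains, whose completions are domains. For a prime $\mathfrak q$ of a domain $B$, we write $\mathfrak q^{(m)}:=\mathfrak q^mB_{\mathfrak q}\cap B$.

\begin{thm}\label{thm:chev}
Let $(B,\xi)$ be a Noetherian local ring whose completion is a domain. There is an integer $h\geq1$ such that $\mathfrak q^{(hm)}\subseteq\xi^m$ for all primes $\mathfrak q$ of $B$ and all $m\geq1$.
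\end{thm}

For the rest of the section we keep the notation and hypotheses of Theorem \ref{thm:visible}. Note that they are preserved when $\phi$ is replaced by a power. Let $P_n:=(\phi^n)^{-1}(P)$ be the generic point of $W_n$. By saturation, $P$ is the only preimage of $P_n$ under $f^n$. Let $M_n$ be the least integer $M\geq1$ with
\[
P^MR_P\subseteq\phi^n(P_n)R_P .
\]

\begin{lem}\label{lem:mult}
One has $\log M_n=o(n)$, and $R_{P_n}$ is regular for infinitely many $n$.
\end{lem}
\begin{proof}
Let $m_j$ be the least integer with $P_j^{m_j}R_{P_j}\subseteq\phi(P_{j+1})R_{P_j}$. Then $M_n\leq m_0\cdots m_{n-1}$. The integer $m_j$ is at most the length of $R_{P_j}/\phi(P_{j+1})R_{P_j}$, and hence at most the number of generators of $R$ as a $\phi(R)$-module. Moreover $m_j=1$ if $f$ is unramified at $P_j$. The ramification locus of $f$ is a proper closed set, because $F$ has characteristic zero. The singular locus of $\Spec R$ is a proper closed set, because $R$ is excellent. Both claims now follow from the density hypothesis.
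\end{proof}

Let $\delta:=[F:\phi(F)]$. For $g\in F$, write the characteristic polynomial of $g$ in the extension $F/\phi^n(F)$ as
\begin{equation}\label{eq:charpoly}
T^{N}+\phi^n(a_1)T^{N-1}+\cdots+\phi^n(a_N),\qquad N=\delta^n,\quad a_i\in F.
\end{equation}

\begin{lem}\label{lem:coeff}
If $g\in PR_P$, then $a_i\in P_nR_{P_n}$ for all $i$. If in addition $R_{P_n}$ is regular, then $a_i\in(P_nR_{P_n})^{\lceil i/M_n\rceil}$.
\end{lem}
\begin{proof}
Since $R$ is normal and $P$ is the only preimage of $P_n$, the ring $R_P$ is the integral closure of $\phi^n(R_{P_n})$ in $F$. In particular $a_i\in R_{P_n}$. Let $v$ be a discrete valuation of $F$ dominating $R_{P_n}$, normalized by $v(P_n)=1$. When $R_{P_n}$ is regular we take $v$ to be the order of vanishing at $P_n$. Transport $v$ to $\phi^n(F)$, and extend it to a valuation $v'$ of a Galois closure of $F/\phi^n(F)$. For each element $\sigma$ of the Galois group, $v'\circ\sigma$ dominates $R_P$ and takes values at least $1$ on $\phi^n(P_n)R_P$. Hence $v'(\sigma g)\geq1/M_n$. Up to sign, $\phi^n(a_i)$ is the $i$th elementary symmetric function of conjugates of $g$. So $v(a_i)\geq i/M_n$, which gives both statements.
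\end{proof}

We next use traces to show that if $W$ is invisible in $A$, then it contains all of $V(I)$.

\begin{prop}\label{prop:trace}
If $P\cap A=0$, then $P_n\subseteq I$ for all $n\geq0$.
\end{prop}
\begin{proof}
By tameness $\delta$ is a unit in $R$. Since $\phi(R)$ is normal, we may define $\Lambda\colon R\to R$ by $\phi(\Lambda g)=\delta^{-1}\Tr_{F/\phi(F)}(g)$. It satisfies $\Lambda(\phi(g)g')=g\Lambda(g')$. Set
\[
\Pi_n:=\phi^n\Lambda^n=\delta^{-n}\Tr_{F/\phi^n(F)} .
\]
This operator takes values in $\phi^n(R)$, and it is the identity on $A$. Consider the ideal
\[
J:=\{g\in R:\ \Pi_n(gg')\to0\text{ for every }g'\in R\}.
\]
Clearly $J\cap A=0$.

If $g\in P$, then $\Pi_n(gg')\in P$ by the case $i=1$ of Lemma \ref{lem:coeff}. By Lemma \ref{lem:A}(2), every limit point of this sequence lies in $P\cap A=0$. As $R$ is compact, the sequence tends to $0$. Thus $P\subseteq J$.

For $g\in J$ and $g'\in R$ we have
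\[
\Pi_{n+1}(\phi(g)g')=\phi^{n+1}\Lambda^n(g\Lambda g')=\phi\big(\Pi_n(g\Lambda g')\big)\longrightarrow0 .
\]
Hence $\phi(J)\subseteq J$. Since $J$ is closed, it follows that $E(J)\subseteq J\cap A=0$. Therefore $P\subseteq J\subseteq I$. By Lemma \ref{lem:A}(1), $P_n\subseteq I$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visible}]
Suppose that $P\cap A=0$. We will construct a semivaluation which is finite on some function $g$ vanishing on $W$, and along which $f$ is superattracting. Equation \eqref{eq:charpoly} will show that these two properties are incompatible. To construct it, we first replace $A$ by a discrete valuation ring.

\smallskip
\emph{Step 1: a change of base.} The ring $A$ is an excellent local domain and is not a field. Consider the local rings of the normalized blowup of $\m_A$ at the generic points of its exceptional divisor. They form a finite nonempty set of discrete valuation rings, each dominating $A$ and essentially of finite type over it. The automorphism $\phi|_A$ permutes them. Fix one of them, $\mathcal V$, with uniformizer $\pi$. Replacing $\phi$ by a power, we may assume that $\phi(\mathcal V)=\mathcal V$ and that Lemma \ref{lem:A}(3) holds.

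Let $R':=(A\smallsetminus0)^{-1}R$. Let $R_1\subseteq R'$ be the subring generated by $R$ and $\mathcal V$, and let $R_2$ be its integral closure in $F$. As $R'$ is normal, $R_2\subseteq R'$. The ring $R_1$ is essentially of finite type over $R$, so it is excellent and $R_2$ is finite over it. Because $\phi(\mathcal V)=\mathcal V$, the map $\phi$ sends $R_1$ into itself, and $R_1$ is finite over $\phi(R_1)$. Hence $\phi(R_2)\subseteq R_2$, and $R_2$ is integral over $\phi(R_2)$. In particular, if $g\in R_2$ then the coefficients $a_i$ in \eqref{eq:charpoly} lie in $R_2$.

The retraction $E$ extends to a homomorphism $R'\to\Frac A$ commuting with $\phi$. It maps $R_1$ onto $\mathcal V$, and therefore also maps $R_2$ onto the integrally closed ring $\mathcal V$. Let $(B,\xi)$ be the localization of $R_2$ at the maximal ideal $R_2\cap E^{-1}(\pi\mathcal V)$. This is an excellent normal local domain, and $\phi$ induces a local endomorphism of it. Since $R_1=\mathcal V+IR_1$, the maximal ideal $\xi\cap R_1$ is generated by $\pi$ and $I$. Since $R_2$ is finite over $R_1$, there is an integer $L\geq1$ with
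\begin{equation}\label{eq:primary}
\xi^L\subseteq\pi B+IB .
\end{equation}

By Proposition \ref{prop:trace} we have $P_n\subseteq I$. So $P_nR'\cap R_2$ is a prime of $R_2$ on which $E$ vanishes. It therefore extends to a prime $\mathfrak q_n$ of $B$. We have $\pi\notin\mathfrak q_n$, and $B_{\mathfrak q_n}=R_{P_n}$ because $R\subseteq R_2\subseteq R'\subseteq R_{P_n}$.

\smallskip
\emph{Step 2: the semivaluation.} Let $Q$ be a minimal prime of $\pi B$; it has height one. The prime $\mathfrak q_0$ is nonzero and does not contain $\pi$, so it is not contained in $Q$. Choose $g\in R_2\cap\mathfrak q_0$ with $g\notin Q$. Then $B/Q$ is a Noetherian local domain which is not a field, so it is dominated by a $\Z$-valued valuation $w$. Regard $w$ as a function on $B$, equal to $+\infty$ on $Q$. Then
\[
w(g)<\infty,\qquad w(\pi)=\infty,\qquad w\geq1\text{ on }\xi .
\]
Both $\m_A$ and $\phi^n(\pi)$ lie in $\pi\mathcal V$. By Lemma \ref{lem:A}(3), we conclude that $w\circ\phi^n\geq2^n$ on $\pi B+IB$. By \eqref{eq:primary},
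\begin{equation}\label{eq:contract}
w(\phi^n(b))\geq2^n/L\qquad\text{for all }b\in\xi\text{ and all }n\geq0 .
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} Let $h$ be the constant given by Theorem \ref{thm:chev} for $B$. Take any $n$ for which $R_{P_n}$ is regular, and let $a_1,\ldots,a_N\in B$ be the coefficients \eqref{eq:charpoly} of $g$. By Lemma \ref{lem:coeff}, $a_i\in\mathfrak q_n^{(\lceil i/M_n\rceil)}$. In particular $a_i\in\xi$, and Theorem \ref{thm:chev} gives $a_i\in\xi^{r_i}$, where
\[
r_i:=\max\Big\{1,\Big\lfloor\frac{i}{hM_n}\Big\rfloor\Big\}\geq\frac{i}{2hM_n}.
\]
Combining this with \eqref{eq:contract}, we get $w(\phi^n(a_i))\geq i\,2^n/(2hLM_n)$. Now $g$ is a root of \eqref{eq:charpoly}, so
\[
w(g)\geq\min_{1\leq i\leq N}\frac{w(\phi^n(a_i))}{i}\geq\frac{2^n}{2hLM_n}.
\]
By Lemma \ref{lem:mult} this holds for infinitely many $n$, and the right hand side tends to infinity. This contradicts $w(g)<\infty$.
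\end{proof}

\section{Return times of fibers}

We first prove Theorem \ref{thmC} in the local setting, and then reduce to it.

\begin{thm}\label{thm:local}
Let $(R,\phi)$ be a tame local system, $x$ an integral point, and $W\subseteq\Spec R$ a saturated closed set. Then $\Ret_f(x,W)$ is eventually periodic.
\end{thm}
\begin{proof}
We argue by induction on $\dim R$.

Suppose first that $x$ lies in no proper totally periodic set. We may assume $W\neq\Spec R$, and we claim that $\Ret_f(x,W)$ is then finite. By Lemma \ref{lem:sat}(2) and (4), it suffices to treat the case where $W=V(P)$ with $P\neq0$ prime. If $\Ret_f(x,W)$ were infinite, Lemma \ref{lem:density} would show that the hypothesis of Theorem \ref{thm:visible} holds. Then $P\cap A\neq0$, and Proposition \ref{prop:SML} would give a contradiction.

Suppose now that $x$ lies in a proper totally periodic set. By Lemma \ref{lem:basic}(3) we may take this set to be irreducible, say $V(\mathfrak t)$ with $\mathfrak t\neq0$ prime. By Lemma \ref{lem:sat}(2) we may replace $\phi$ by a power and assume that $V(\mathfrak t)$ is totally invariant. Then $\phi^{-1}(\mathfrak t)=\mathfrak t$. Also $p\notin\mathfrak t$, since $\mathfrak t\subseteq x$. Let $\tilde R$ be the normalization of $R/\mathfrak t$. It is a complete normal local domain, finite over $R/\mathfrak t$, and $\phi$ induces an injective finite local endomorphism $\tilde\phi$ of it.

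We check that $(\tilde R,\tilde\phi)$ is tame. Take the integral closure of $\phi(R)$ in the Galois closure of $F/\phi(F)$, and choose a prime of it above $\mathfrak t$. The residue field of this prime has characteristic zero and contains $\Frac\tilde R$. It is Galois over $\tilde\phi(\Frac\tilde R)$, with group a quotient of a decomposition group. That group has order prime to $p$, as required.

The point $x$ lifts to an integral point of $\Spec\tilde R$. Since $\dim\tilde R<\dim R$, we conclude by the induction hypothesis and Lemma \ref{lem:sat}(3), applied to $\Spec\tilde R\to\Spec R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The condition $f^{-n}(x)\subseteq W$ is unaffected if we extend the ground field and replace $x$ by a point above it. We may therefore assume that $x$ is a closed point. The map $f$ lifts to the normalization $\nu\colon\tilde X\to X$. Moreover, $f^{-n}(x)\subseteq W$ if and only if the $n$th preimages of each of the finitely many points of $\nu^{-1}(x)$ lie in $\nu^{-1}(W)$. We may therefore also assume that $X$ is normal.

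Choose a finitely generated subring $D$ of the ground field over which $X$, $W$, and $x$ have models, and over which $f$ is a finite morphism. By the embedding theorem of Lech and Cassels \cite{Lec,Cas}, the ring $D$ embeds in $\Z_p$ for infinitely many primes $p$. Choose one with $p>e:=\deg f$, and change base to $\Z_p$. The generic fiber is integral and normal, and it suffices to prove the theorem for it. Let $\mathcal X$ be the normalization of its closure. Then $f$ induces a finite surjective endomorphism of $\mathcal X$, which is open because $\mathcal X$ is normal, and $x$ extends to a section of $\mathcal X$ over $\Z_p$. Apply Lemma \ref{lem:core} to the closure of $W$ in $\mathcal X$. We are reduced to showing that $\Ret_f(x,\mathcal W)$ is eventually periodic for every saturated closed set $\mathcal W\subseteq\mathcal X$.

The reduction $\bar x$ of $x$ lies in the finite set $\mathcal X(\mathbb F_p)$. By Lemma \ref{lem:sat}(1) we may replace $x$ by a forward iterate, and so assume that $\bar x$ is periodic, say of period $s$. Since $\mathcal X$ is excellent and normal, its completed local rings are normal domains. For a closed point $y$, the algebra
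\[
f_*\mathcal O_{\mathcal X}\otimes\hat{\mathcal O}_{\mathcal X,y}\cong\prod_{f(z)=y}\hat{\mathcal O}_{\mathcal X,z}
\]
is finite and torsion free of rank $e$ over $\hat{\mathcal O}_{\mathcal X,y}$. So each factor is a finite extension of degree at most $e<p$, whose Galois closure has degree prime to $p$. Composing these extensions around the cycle of $\bar x$, we see that $R:=\hat{\mathcal O}_{\mathcal X,\bar x}$ and $\phi:=f^{s*}$ form a tame local system. The section $x$ defines an integral point of $\Spec R$. The theorem now follows from Theorem \ref{thm:local}, using Lemma \ref{lem:sat}(2), and Lemma \ref{lem:sat}(3) for the morphism $\Spec R\to\mathcal X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
All the $x_n$ lie in $X(\ol F)$, so we may replace $W$ by the closure of $W\cap X(\ol F)$. Eventual stability is preserved by finite extensions of $F$, so we may then assume that $W$ is defined over $F$. The number of Galois orbits in $f^{-n}(x)$ is nondecreasing and bounded, hence constant for $n\geq n_0$. For such $n$, the preimage of an orbit in $f^{-n}(x)$ is a single orbit. In particular, all points of $f^{-(n-n_0)}(x_{n_0})$ are conjugate to $x_n$. Thus $x_n\in W$ if and only if $f^{-(n-n_0)}(x_{n_0})\subseteq W$, and Theorem \ref{thmC} applies.
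\end{proof}

\begin{rem}\label{rem:prep}
In the setting of \S2, and so in any characteristic, the set $\Ret_f(x,W)$ is eventually periodic whenever $x$ is preperiodic. Indeed, suppose $f^{j+s}(x)=f^j(x)$. By Lemma \ref{lem:sat}(1), each of the conditions $x\in W_n$ and $x\in W_{n+s}$ is equivalent to $f^j(x)\in W_{n+j+s}$.
\end{rem}

\begin{ex}
For points that are not preperiodic, characteristic zero is essential, as the classical example of Lech \cite{Lec} shows. Over $\ol{\mathbb F_p(t)}$, let $f(a,b)=(a/t,\,b/(1-t))$, let $x=(1,1)$, and let $W=\{a+b=1\}$. Then $f^{-n}(x)=(t^n,(1-t)^n)$ lies in $W$ exactly when $n$ is a power of $p$. So both Theorem \ref{thmA} and Theorem \ref{thmC} fail for this map.
\end{ex}

\section{Equidistribution in the Zariski topology}

Let $X$ be an irreducible variety over an algebraically closed field, and let $f\colon X\to X$ be finite and surjective of degree $e$. We use two facts from \cite{Gig2}, stated in \cite[Theorem 3.1]{Gig}. First, every Borel probability measure on $X$ is a countable convex combination of Dirac masses. Second, the set of such measures is sequentially compact in the weak topology.

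To pull measures back we need integers $m_f(x)\geq1$, for $x\in X$, with the following properties.
\begin{enumerate}
\item[(a)] For every $y\in X$ one has $\sum_{f(x)=y}m_f(x)=e$.
\item[(b)] The operator defined by $(f^*\mu)(\{x\})=m_f(x)\,\mu(\{f(x)\})$ is weakly continuous on probability measures.
\end{enumerate}
When $f$ is flat, we take $m_f(x)$ to be the dimension of $\mathcal O_{X,x}/\m_{f(x)}\mathcal O_{X,x}$ over the residue field of $f(x)$. Then (a) and (b) are \cite[Theorem 2.4 and Proposition 3.2]{Gig}.

When $X$ is normal and the characteristic is zero, we use local degrees. Let $q\colon X'\to X$ be the normalization of the target in a Galois closure of the field extension defined by $f$. The $e$ embeddings of the function field of the source give finite surjective maps $q_1,\ldots,q_e\colon X'\to X$ with $f\circ q_i=q$. Define
\[
m_f(x):=\#\{i:q_i(y')=x\},\qquad\text{where }y'\in q^{-1}(f(x)).
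\]
The Galois group permutes the $q_i$ and acts transitively on the fibers of $q$. So $m_f(x)$ is positive and independent of $y'$, and (a) holds. For a closed set $W$, the function $y\mapsto(f^*\delta_y)(W)$ pulls back under $q$ to $\sum_i\chi_W\circ q_i$. Since $q$ is closed and surjective, this function is upper semicontinuous. It takes values in $\{0,\ldots,e\}$, so it is a finite sum of characteristic functions of closed sets. This gives (b).

In both cases $f$ is open, and only (a) and (b) will be used. The following statement contains Theorem \ref{thmA}.

\begin{thm}\label{thm:equid}
Let $x\in X$. Assume either that the characteristic is zero and $f$ is flat or $X$ is normal, or that $f$ is flat and $x$ is preperiodic. Then the conclusion of Theorem \ref{thmA} holds for $x$.
\end{thm}
\begin{proof}
Let $Y_0$ be the smallest totally periodic set containing $x$. It is irreducible by Lemma \ref{lem:basic}(3); let $y_0$ be its generic point, and let $s\geq1$ be minimal with $f^{-s}(Y_0)=Y_0$. Then $f^{-s}(y_0)=\{y_0\}$. So for $0\leq i<s$ the fiber $f^{-i}(y_0)$ is a single point $y_i$, whose closure is $Y_i:=f^{-i}(Y_0)$. The $Y_i$ are distinct and have the same dimension, and their union is the smallest totally invariant closed set containing $x$.

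Write $\mu_n:=e^{-n}f^{n*}\delta_x$, and fix $i$. By compactness, it suffices to show that any weak limit $\nu_0$ of a subsequence $\mu_{n_l}$, with $n_l\equiv i$ modulo $s$, equals $\delta_{y_i}$. After a diagonal extraction we may assume that $\mu_{n_l-j}\to\nu_j$ for each $j\geq0$. By (b) we have $\nu_j=e^{-1}f^*\nu_{j+1}$. Moreover $\nu_0(Y_i)=1$.

Let $\eta\in Y_i$ be an atom of $\nu_0$. We must show that $\eta=y_i$. For every $j$,
\[
0<\nu_0(\{\eta\})=\nu_j(\{f^j(\eta)\})\prod_{t<j}\frac{m_f(f^t(\eta))}{e}.
\]
Each factor in the product either equals $1$ or is at most $1-1/e$. Hence there is a $j$ such that $m_f(f^t(\eta))=e$ for all $t\geq j$. By (a), $f^t(\eta)$ is then the only preimage of $f^{t+1}(\eta)$. By Lemma \ref{lem:basic}(1), the closure $W$ of $f^j(\eta)$ is saturated.

We have $\nu_j(W)>0$, so $\mu_{n_l-j}(W)>0$ for all large $l$. This means that $x\in W_{n_l-j}$. Thus $\Ret_f(x,W)$ is infinite. By Theorem \ref{thmC} or Remark \ref{rem:prep}, it contains an infinite progression $c+r\N$. The closed set
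\[
Z:=\bigcap_{m\geq1}W_{c+rm}
\]
contains $x$ and satisfies $f^{-r}(Z)=\bigcap_{m\geq0}W_{c+rm}\subseteq Z$. By Lemma \ref{lem:basic}(2) it is totally periodic, and so it contains $Y_0$. Since $f$ is finite,
\[
\dim\ol{\{\eta\}}=\dim W_{c+r}\geq\dim Y_0=\dim Y_i .
\]
Therefore $\eta$ is the generic point of $Y_i$.
\end{proof}

\section{Equidistribution on Berkovich spaces}

We end by lifting Theorem \ref{thm:equid} to the analytification. Let $K$ and $k$ be as in Theorem \ref{thmB}, and let $K^\circ$ be the valuation ring of $K$. As in \cite[\S7]{Gig}, we say that $f\colon X\to X$ has \emph{good reduction} if it extends to a finite flat endomorphism of a flat projective $K^\circ$-model $\mathcal X$ of $X$ whose special fiber $\mathcal X_k$ is an irreducible variety. The induced endomorphism $\tilde f$ of $\mathcal X_k$ is finite and flat, of the same degree $e$. No polarization is involved.

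We recall three properties of the reduction map $\red\colon X^\an\to\mathcal X_k$ from \cite[\S7]{Gig}. The preimage of a Zariski open set is closed in the compact space $X^\an$. The generic point of $\mathcal X_k$ has a single preimage $\mathbf x_0$, the \emph{Gauss point}. Finally, multiplicities are compatible with reduction \cite[Proposition 7.3]{Gig}:
\begin{equation}\label{eq:red}
\red_*f^*\delta_{\mathbf y}=\tilde f^*\delta_{\red(\mathbf y)}\qquad\text{for all }\mathbf y\in X^\an .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mu_n:=e^{-n}f^{n*}\delta_{\mathbf x}$. By \eqref{eq:red} we have $\red_*\mu_n=e^{-n}\tilde f^{n*}\delta_{\red(\mathbf x)}$. Theorem \ref{thm:equid} shows that these measures converge weakly to the Dirac mass at the generic point of $\mathcal X_k$. Hence $\mu_n(\red^{-1}(U))\to1$ for every nonempty Zariski open set $U\subseteq\mathcal X_k$.

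The compact sets $\red^{-1}(U)$ form a family which is stable under finite intersections, and their common intersection is $\{\mathbf x_0\}$. So every open neighborhood of $\mathbf x_0$ contains one of them, and its $\mu_n$-mass therefore tends to $1$. This proves that $\mu_n\to\delta_{\mathbf x_0}$ weakly.
\end{proof}

\end{document}
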